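\documentclass[aps,pre,reprint,a4paper]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,bm}
\newcommand{\der}{\mathrm{d}}
\newcommand{\kB}{k_\text{B}}
\newcommand{\ct}{\langle\cos\theta\rangle}
\newcommand{\fext}{f_\text{ext}}
\newcommand{\zh}{\hat{\bm z}}
\newcommand{\rh}{\hat{\bm r}}

\begin{document}
\title{Thermal polarisation beyond local equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the alignment of linear molecules in a temperature gradient from their equations of motion, with no local-equilibrium ansatz and no mean-field approximation.
The result is exact in linear response, at any fluid density, in two limits: for a large moment of inertia, at any anisotropy and dipole strength, and to first order in the anisotropy, at any moment of inertia.
It identifies the `thermal centre' of a molecule with its centre of friction, which is given by an equilibrium torque--velocity correlation function.
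For the off-centre Stockmayer fluid, the known non-polar formula is recovered in both limits.
Its mean-field extension to polar molecules fails at second order in the dipole moment, and for slow rotors we obtain the corrections through fourth order.
\end{abstract}

\maketitle

A heat flux gives asymmetric molecules a preferred orientation~\cite{Romer2012}, and if the molecules are polar, an electric field results~\cite{Bresme2008}.
This thermal polarisation has been seen in simulations of water~\cite{Bresme2008,Armstrong2015,Wirnsberger2016} and of simpler liquids, in which heated and cooled particles behave as if they were charged~\cite{Wirnsberger2017}.
Related effects were predicted much earlier for dilute gases~\cite{Waldmann1969,Bakarev1997}.
Non-equilibrium thermodynamics~\cite{Groot1984} allows the coupling but does not determine its strength.

Microscopic theories for liquids have relied on some form of local equilibrium.
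Lee's mean-field theory of dumbbells contains an adjustable solvation energy~\cite{Lee2016}.
Wirnsberger \textit{et al.}~\cite{Wirnsberger2018} dispensed with it for the off-centre Stockmayer fluid, whose molecules carry a point dipole $p\bm n$ at the centre of mass and a Lennard-Jones (LJ) site displaced by $\alpha\bm n$, where $\bm n$ is a unit vector.
For gradients along $z$ and $\cos\theta=n_z$, they obtained
\begin{equation}
\label{eq:mf}
\ct_\text{mf}=\frac{\beta\alpha f_\text{LJ}}{3+4\pi\rho\beta p^2},
\end{equation}
where $\rho$ is the number density, $\beta=1/\kB T$ and $f_\text{LJ}$ is an effective force on the LJ site.
This force depends on where the ideal-gas forces are taken to act.
Their points of attachment were inferred from simulation data, and for strong dipoles the thermal one was divided equally between the two sites by choice.

Jack \textit{et al.}~\cite{Jack2019} later derived the non-polar case from an assumption of local equipartition at a `thermal centre'.
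They also found a three-parameter family of other solutions of the one-body equation, which shift the alignment by an undetermined amount.
Their argument locates the thermal centre only for molecules with a single interaction site.
Drigo and Baroni~\cite{Drigo2023} proposed a static fluctuation formula for general polar liquids, but noted that it may depend on how the energy density is defined.

In this Letter, we calculate the alignment of linear molecules with an arbitrary pair potential in two limits where these ambiguities can be removed.
The first is that of \emph{slow rotors}, in which the moment of inertia $I$ tends to infinity at fixed interactions.
The second is that of \emph{weak anisotropy}, in which we work to first order in the non-spherical part of the potential at fixed $I$.
In both, a molecule keeps its rotational energy for much longer than its velocity.
We allow a body force $\fext\zh$ on the centres of mass, so that the pressure obeys $P'=\rho\fext$; a prime denotes $\der/\der z$.

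We assume that
(i)~the bulk steady state, of a pure fluid or a mixture, has a gradient expansion whose leading term is an isotropic equilibrium state,
(ii)~the equilibrium time correlations used below are integrable, and
(iii)~the term linear in the gradients can be expanded in the relevant small parameter ($I^{-1/2}$, the anisotropy or $p^2$) and remains an integrable function.
These are customary premises of transport theory, and we do not prove them.
We assume nothing about the form of the linear term.

Consider the mean torque on molecules with orientation $\bm n$ and rotational energy $K$.
In either limit, it equals $G(K)\,\bm n\times\zh$, where (SI Sec.~\ref{sec:torque})
\begin{equation}
\label{eq:G}
G(K)=\overline G+\Lambda\ct+c\,(K-\kB T)\frac{T'}{T}.
\end{equation}
The first term is the torque coefficient that the same gradients produce in a \emph{frozen fluid}, whose molecules translate freely but keep fixed, isotropically distributed orientations.
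The second is the equilibrium reaction to the alignment of the other molecules.
The third arises because rapidly rotating molecules diffuse towards the cold side and slowly rotating ones towards the hot side.
The drag on each stream turns its molecules like weathervanes, as is known for molecules drifting through a gas (see Ref.~\cite{Bakarev1997}).
The lever arm of this drag is
\begin{equation}
\label{eq:c}
c=\frac{\beta}{2}\int_0^\infty\bigl\langle[\bm\tau(0)\times\bm n]\cdot\bm v(t)\bigr\rangle\,\der t,
\end{equation}
where $\bm\tau$ is the torque on a molecule, $\bm v$ is its velocity and the average is taken in the frozen fluid at equilibrium.
We call the point $c\bm n$ the centre of friction, by analogy with the hydrodynamic centre of a colloid~\cite{Happel1983}.

The third term of Eq.~\eqref{eq:G} vanishes when averaged over $K$, but it still aligns the fluid.
Solving the rotational Liouville equation (SI Sec.~\ref{sec:rotor}) gives $\ct=\beta G(0)/3$: what counts is the torque on molecules that are \emph{not rotating}.
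We can eliminate $\Lambda$ in favour of the equilibrium susceptibility $\chi$, defined by the response $\ct=\chi h$ to a potential $-h\cos\theta$.
This leads to our main result,
\begin{equation}
\label{eq:main}
\ct=\chi\left(\overline G-c\,\kB T'\right),\qquad
\chi=\frac{1-1/\epsilon_\text{r}}{4\pi\rho p^2},
\end{equation}
where the second relation applies to polar molecules and $\epsilon_\text{r}$ is the true dielectric constant.
The denominator of Eq.~\eqref{eq:mf} corresponds to the estimate $\epsilon_\text{r}\approx1+4\pi\beta\rho p^2/3$.

The same calculation shows that molecules with centre of mass at $z$ and orientation $\bm n$ have a Maxwellian distribution of angular momenta at the temperature $T(z+c\cos\theta)$.
A thermal centre for rotation therefore exists in both limits, whatever the pair potential, and it coincides with the centre of friction.

For weak anisotropy, Eq.~\eqref{eq:main} can be written entirely in terms of equilibrium averages of a simple fluid.
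Let $u_0(r)$ be the spherical part of the pair potential $u$, and let $g(r)$ be the corresponding pair distribution function.
Only one component of the anisotropy contributes,
\begin{equation}
\label{eq:b}
b(r)=-3\bigl\langle(\bm n_1\cdot\rh)\,u\bigr\rangle_{\bm n_1,\bm n_2},\qquad \bm r=\bm r_2-\bm r_1,
\end{equation}
where the orientational averages are unweighted.
We find (SI Sec.~\ref{sec:weak})
\begin{align}
\ct&=-\frac{\beta}{3}\left(\frac{\Pi'}{\rho}+c\,\kB T'\right),\label{eq:weak}\\
\Pi&=-\frac{\rho^2}{6}\int r\,b(r)g(r)\,\der^3r,\label{eq:Pi}\\
c&=\frac{\beta}{3}\int_0^\infty\langle\bm B(0)\cdot\bm v(t)\rangle\,\der t,\label{eq:cweak}
\end{align}
with $\bm B=\sum_jb(r_{1j})\rh_{1j}$.
This result holds at any fluid density and does not depend on $I$.

Equation~\eqref{eq:cweak} can be evaluated exactly whenever $b=s\,\der u_0/\der r$ for some length $s$.
In that case, $\bm B$ is $s$ times the total force, and a sum rule gives $c=s$.
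Moreover, $\Pi=s(P-\rho\kB T)$, so that
\begin{equation}
\label{eq:closed}
\ct=\frac{s}{3}\left(\frac{\rho'}{\rho}-\beta\fext\right).
\end{equation}
For off-centre LJ particles, $s=\alpha$, and this is the formula of Refs~\cite{Wirnsberger2018,Jack2019}.
The undetermined shift of Ref.~\cite{Jack2019} thus vanishes at first order in $\alpha$.
Equation~\eqref{eq:closed} also covers nearly spherical molecules of any axially symmetric shape, if they interact through $u_0\bigl(r-\eta(\bm n_1\cdot\rh)-\eta(-\bm n_2\cdot\rh)\bigr)$.
For these, $s=\frac32\int_{-1}^1\mu\,\eta(\mu)\,\der\mu$.

For a molecule with several sites at small offsets $\ell_i$ along its axis, we have $\bm B=\sum_i\ell_i\bm F_i$, where $\bm F_i$ is the force on site $i$.
Hence
\begin{equation}
\label{eq:shares}
c=\sum_iw_i\ell_i,\qquad w_i=\frac{\beta}{3}\int_0^\infty\langle\bm F_i(0)\cdot\bm v(t)\rangle\,\der t,
\end{equation}
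and $\sum_iw_i=1$.
This answers the attachment question raised in Ref.~\cite{Wirnsberger2018}: the ideal force $-\kB T'$ is shared among the sites in the same proportions as the drag in self-diffusion.

In general, $c$ is a dynamical quantity and is not fixed by the molecular geometry.
In a dilute gas at constant pressure, Eq.~\eqref{eq:weak} reduces to $\ct=-cT'/3T$.
A local Gibbs state that places the energy of each molecule at $\delta\bm n$ gives $\delta\rho'/3\rho=-\delta T'/3T$ instead.
The freedom noted in Ref.~\cite{Drigo2023} therefore changes the answer, and here only the choice $\delta=c$ is correct.
For example, for small Maxwellian cores with a weak anisotropic interaction of longer range, we obtain (SI Sec.~\ref{sec:gas})
\begin{equation}
\label{eq:gas}
c=-\frac{\beta}{3}\int b(r)\,\der r.
\end{equation}
The alignment remains finite as $\rho\to0$, whereas a static calculation with the energy at the core predicts that it vanishes.

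We now turn to the off-centre Stockmayer fluid.
For slow rotors, Eq.~\eqref{eq:main} applies at any $\alpha$ and $p$.
Evaluating $\overline G$ through fourth order in $p$ (SI Sec.~\ref{sec:dipole}) gives
\begin{equation}
\label{eq:stock}
\begin{split}
\ct=\frac{\alpha\rho'}{3\rho}-\chi\biggl[\alpha\fext+\frac{\Pi_\text{dip}'}{\rho}&+(c-\alpha)\kB T'\\
&+O(p^6)\biggr],
\end{split}
\end{equation}
where $c-\alpha=O(p^4)$.
Although the fluid conducts heat, $\Pi_\text{dip}$ is a static average over the LJ fluid.
It is given for any $\alpha$ by Eq.~\eqref{eq:Pidip}, which expands to
\begin{equation}
\label{eq:125}
\begin{split}
\Pi_\text{dip}&=-\frac{12}{5}\,\alpha a+O(\alpha^3p^4),\\
a&=-\frac{\beta\rho^2p^4}{6}\int\frac{g(r)}{r^6}\,\der^3r .
\end{split}
\end{equation}
Here, $a$ is the leading dipolar term in the free-energy density of the Stockmayer fluid~\cite{Stell1972}.
When $T'=0$, the system is at equilibrium and Eq.~\eqref{eq:stock} holds for every $I$.
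When $p=0$, it shows that Eq.~\eqref{eq:closed} is exact for slow rotors at any offset.

Equation~\eqref{eq:stock} corrects the mean-field theory in three ways.
The first appears at order $p^2$.
With $y=4\pi\beta\rho p^2/9$, the two predictions are
\begin{align}
\ct&=\frac{\alpha}{3}\left[\frac{\rho'}{\rho}-(1-2y)\beta\fext\right]+O(p^4),\label{eq:p2}\\
\ct_\text{mf}&=\frac{\alpha}{3}(1-3y)\left[\frac{\rho'}{\rho}-\beta\fext\right]+O(p^4).\label{eq:p2mf}
\end{align}
Mean-field theory omits the Lorentz field, and it screens the density-gradient term, which should be unscreened.
That term comes from the trace of the quadrupole moment about the LJ site, a type of contribution known from simulations of water~\cite{Armstrong2015,Wirnsberger2016}.
The two errors partly cancel in an isothermal fluid.

Second, Ref.~\cite{Wirnsberger2018} attaches the gradient of the dipolar pressure to the centre of mass.
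This amounts to setting $\Pi_\text{dip}=-\alpha(\rho\,\partial a/\partial\rho-a)$, which is too small in magnitude by a factor of $12/5$ at low density and small $\alpha$.
Third, its rule for the ideal thermal force corresponds to a jump from $c=\alpha$ to $c=\alpha/2$ at $p^2=1$ in LJ units.
Equation~\eqref{eq:c} replaces that choice with a quantity that can be measured at equilibrium for any dipole strength.

Some limitations should be stated.
We have not evaluated $c-\alpha$ in closed form, and for strong dipoles $\overline G$ must be obtained from the linear response of the frozen fluid.
We have not calculated the corrections to the two limits; at finite $I$ and $T'\ne0$, these may include a term of order $\alpha p^2$.
The published simulations with $\alpha=-\sigma/4$ have $m\alpha^2/I=5/8$~\cite{Jack2019}, where $m$ is the mass and $\sigma$ the LJ diameter, and need not be close to either limit.
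We report no new simulations.
Since increasing $I$ changes no equilibrium configurational average, it would provide a direct test.

In summary, we have obtained the thermally induced alignment of linear molecules without assuming a form for their non-equilibrium distribution, both for slow rotors and for weak anisotropy.
The alignment is set by the torque on molecules with no rotational energy, and the thermal centre is the centre of friction.
For weak anisotropy, this gives a parameter-free formula for any pair potential.
For the off-centre Stockmayer fluid, it establishes the non-polar result as an exact limit and corrects its polar extension.
An extension to water will need a further step, because the dipole of a freely rotating asymmetric top need not average to zero.

\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
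\section*{Supplementary Information}

\section{Conventions}\label{sec:conv}
The molecules are identical classical rigid rotors with angular momentum $\bm L\perp\bm n$, angular velocity $\bm\omega=\bm L/I$ and rotational energy $K=L^2/2I$.
Their pair potential is invariant under rotation, inversion and exchange.
Unless stated otherwise, positions and torques refer to the centre of mass.
We take the thermodynamic limit and linearise in the gradients before taking any other limit.
At equilibrium, $K$ has the probability density
\begin{equation}
x(K)=\beta\exp(-\beta K).
\end{equation}

We use Gaussian units.
An external field $E_0\zh$ that varies slowly along $z$ gives $h=pE_0$ and a polarisation $\mathcal P=\rho p\ct$.
The macroscopic field is $E=E_0-4\pi\mathcal P$, and $4\pi\mathcal P=(\epsilon_\text{r}-1)E$.
Hence $4\pi\mathcal P=(1-1/\epsilon_\text{r})E_0$, which is the expression for $\chi$ in Eq.~\eqref{eq:main}.
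In the thermal problem, $E_0=0$ and the induced field is $-4\pi\rho p\ct$.

\section{Rotor equation}\label{sec:rotor}
Let $f(z,\bm n,\bm L)$ be the one-body density integrated over the translational velocity, and let $j(z,\bm n,\bm L)$ be its current along $z$.
Integrating the stationary Liouville equation over all other variables gives
\begin{equation}
\label{eq:bbgky}
\partial_zj+\mathcal Df+\partial_{\bm L}\cdot(f\overline{\bm\tau})=0.
\end{equation}
Here, $\mathcal D$ is the time derivative along free rotation, $\overline{\bm\tau}$ is the mean torque conditional on $(z,\bm n,\bm L)$, and the divergence is taken in the plane normal to $\bm n$.
This is the velocity integral of the one-body equation used in Ref.~\cite{Jack2019}.

Both $j$ and $\overline{\bm\tau}$ vanish in a uniform equilibrium fluid.
They are therefore of first order in the gradients, and $\partial_zj$ is of second order.
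Writing $f\propto\rho\,x(K)(1+\psi)$, we find at first order that
\begin{equation}
\label{eq:lin}
x\,\mathcal D\psi=-\partial_{\bm L}\cdot(x\overline{\bm\tau}).
\end{equation}
At fixed $K$, both sides scale as $I^{-1/2}$, so the equation is unchanged as $I\to\infty$.

Suppose that $\overline{\bm\tau}=G(K)\,\bm n\times\zh$.
Since $\partial_{\bm L}K=\bm\omega$ and $(\bm n\times\zh)\cdot\bm\omega=\mathcal Dn_z$, the right-hand side of Eq.~\eqref{eq:lin} is $-(\mathcal Dn_z)\,\partial_K(xG)$.
Free rotation conserves $K$, so a solution is
\begin{equation}
\label{eq:psi}
\psi=(\beta G-\partial_KG)\cos\theta.
\end{equation}
For $\bm L\ne\bm 0$, free rotation carries $\bm n$ around the whole circle normal to $\bm L$, and so any homogeneous solution depends on $\bm L$ alone.
Assumption~(iii) excludes a singular contribution at $\bm L=\bm 0$.
Inversion reverses $\bm n$ and the gradients but not $\bm L$, so $\psi$ must be odd in $\bm n$ at fixed $\bm L$.
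The homogeneous solution is therefore zero, and Eq.~\eqref{eq:psi} is unique.
It follows that
\begin{equation}
\label{eq:G0}
\ct=-\frac13\int_0^\infty\partial_K(xG)\,\der K=\frac{\beta}{3}G(0).
\end{equation}

Inserting Eq.~\eqref{eq:G} gives
\begin{equation}
(3-\beta\Lambda)\ct=\beta(\overline G-c\,\kB T').
\end{equation}
In a uniform equilibrium fluid subject to the potential $-h\cos\theta$, we have $G=h+\Lambda\ct$ instead.
Equation~\eqref{eq:G0} then gives $\chi=\beta/(3-\beta\Lambda)$, and Eq.~\eqref{eq:main} follows.
Finally, Eq.~\eqref{eq:psi} becomes
\begin{equation}
\psi=\left[3\ct+c\,(\beta K-1)\frac{T'}{T}\right]\cos\theta.
\end{equation}
The second term is the change in $\ln x$ when $T(z)$ is replaced by $T(z+c\cos\theta)$, which identifies $c$ as the thermal centre.

\section{Mean torque}\label{sec:torque}
We first derive Eq.~\eqref{eq:G} for slow rotors.
With $\bm l=\bm L/\sqrt I$, both $\dot{\bm n}$ and $\dot{\bm l}$ are of order $I^{-1/2}$, while the translational equations of motion do not contain $I$.
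By assumption~(iii), the limiting state is therefore stationary under the frozen dynamics.
It is a state of a mixture whose species are labelled by $(\bm n,\bm l)$ and whose interactions depend only on $\bm n$.
The frozen dynamics leaves the composition of this mixture undetermined; it is fixed by Eq.~\eqref{eq:lin}.

By assumption~(i), the first-order mean torque is the sum of the responses to three perturbations: the gradients of $\rho$ and $T$, the local change $\psi$ in composition, and the gradient of the leading-order composition $x$.
Any axial vector that depends on $\bm n$ and is linear in $\zh$ is a multiple of $\bm n\times\zh$.
This fixes the angular form of all three.

\textit{Density and temperature gradients.}
At uniform equilibrium composition, the torque cannot depend on $\bm l$, which does not enter the frozen dynamics.
It has the form $\overline G\,\bm n\times\zh$, which defines $\overline G$.
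This term includes any torque due to the heat flux.

\textit{Change in composition.}
This is an equilibrium response, and it depends on $\psi$ only through the distribution of orientations.
By symmetry, that distribution is proportional to $1+3\ct n_z$ at first order.
The torque is therefore $\Lambda\ct\,\bm n\times\zh$, where the equilibrium coefficient $\Lambda$ includes the depolarising field.

\textit{Composition gradient.}
The value of $K$ is a passive label.
Let $X$ be the probability density of this label for molecule~1, conditional on all positions, velocities and orientations.
The labels of the other molecules do not affect the torque and integrate to one.
Since $X$ is constant along trajectories, to first order it is
\begin{equation}
\label{eq:label}
X=x(K;z_1)-x'\int_0^\infty v_z(-t)\,\der t,
\end{equation}
with the usual convergence factor understood.
Indeed, the time derivatives of the two terms cancel.
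The second term also has zero mean at given $z_1$ and $\bm n$, so $x$ is the actual local distribution of labels.

We weight the torque with $X/x$ and use time reversal, under which $\bm\tau$ is even and $\bm v$ is odd.
The resulting mean torque is
\begin{equation}
\label{eq:drag}
\frac{x'}{x}\int_0^\infty\langle\bm\tau(0)\,v_z(t)\rangle_{\bm n}\,\der t,
\end{equation}
where the subscript denotes an equilibrium average at given $\bm n$.
For any unit vector $\bm e$, symmetry gives
\begin{equation}
\int_0^\infty\langle\bm\tau(0)\,\bm e\cdot\bm v(t)\rangle_{\bm n}\,\der t=\gamma\,\bm n\times\bm e.
\end{equation}
We take the vector product with $\bm n$ and the scalar product with $\bm e$, and sum over three orthogonal directions.
The right-hand side becomes $2\gamma$, so $\gamma=c\,\kB T$ with $c$ given by Eq.~\eqref{eq:c}.
Since $x'/x=(\beta K-1)T'/T$, Eq.~\eqref{eq:drag} is the last term of Eq.~\eqref{eq:G}.

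We next consider weak anisotropy at finite $I$.
The torque is already of first order in the anisotropy, so it may be averaged over the steady state of spherical particles carrying free rotors.
In this state, $\psi=0$ by the uniqueness argument of Sec.~\ref{sec:rotor}.
The orientations are isotropic and independent of the translational variables, and $K$ is again a passive label.
The first and third contributions are thus the same as above, evaluated with the dynamics of the spherical fluid.
They do not depend on how fast the rotors turn.
The second contribution is of second order, since $\Lambda$ and $\ct$ are both of first order.
Equation~\eqref{eq:G} therefore holds with $\Lambda=0$, so that $\chi=\beta/3$.

We shall also need a sum rule for the total intermolecular force $\bm F$ on a molecule.
Stationarity implies $\langle\bm F(0)\bm v(t)\rangle_{\bm n}=-m\,\partial_t\langle\bm v(0)\bm v(t)\rangle_{\bm n}$, and hence
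\begin{equation}
\label{eq:sumrule}
\beta\int_0^\infty\langle F_\mu(0)v_\nu(t)\rangle_{\bm n}\,\der t=\delta_{\mu\nu}.
\end{equation}
In particular, a torque $\delta\,\bm n\times\bm F$ contributes exactly $\delta$ to Eq.~\eqref{eq:c}.

\section{Weak anisotropy}\label{sec:weak}
To evaluate $\overline G$, we need the pair density of a simple fluid that conducts heat.
For later use, let particles 1 and 2 interact through an additional potential $U(\bm r)$, which may be any fixed function of $\bm r=\bm r_2-\bm r_1$.
Their pair density at midpoint height $Z=z_1+r_z/2$ is
\begin{equation}
\label{eq:mid}
\rho_2(Z,\bm r)=\left[\rho^2g(r)\,\mathrm e^{-\beta U(\bm r)}\right]_{\rho(Z),\,T(Z)},
\end{equation}
with no correction of first order in the gradients.

To see this, invert all positions and velocities through the midpoint, and then exchange the labels 1 and 2.
This operation preserves $\bm r$, $U(\bm r)$ and the internal dynamics, but it reverses the gradients and the body force.
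Any first-order correction to Eq.~\eqref{eq:mid} must therefore equal its own negative.
The argument makes no use of local equilibrium beyond leading order.

We now set $U=0$ and average the anisotropic energy over $\bm n_2$.
The result is a series in the Legendre polynomials $P_k(\bm n_1\cdot\rh)$, whose $k=1$ term is $-b(r)\,\bm n_1\cdot\rh$ by Eq.~\eqref{eq:b}.
Expanding Eq.~\eqref{eq:mid} about $z_1$ gives $\rho^2g+\frac12r_z(\rho^2g)'$.
The isotropic part exerts no mean torque.
The part proportional to $r_z$ is orthogonal to all terms except $k=1$, whose torque is $b\,\bm n_1\times\rh$.
Hence
\begin{equation}
\label{eq:virial}
\rho\overline G=\frac{\der}{\der z}\int\frac{r_z^2}{2r}\,b\,\rho^2g\,\der^3r=-\Pi',
\end{equation}
with $\Pi$ as in Eq.~\eqref{eq:Pi}.
This step parallels the Irving--Kirkwood derivation of the virial pressure~\cite{Irving1950}.

Similarly, the mean future displacement of particle~1, given a neighbour at $\bm r$, is parallel to $\rh$.
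Only the $k=1$ term therefore contributes to Eq.~\eqref{eq:c}, and we may set $\bm\tau=\bm n\times\bm B$.
The orientational average of $(\bm n\times\bm B)\times\bm n$ is $2\bm B/3$, which gives Eq.~\eqref{eq:cweak}.
Together with $\chi=\beta/3$, this establishes Eq.~\eqref{eq:weak}.

If $b=s\,\der u_0/\der r$, then $\bm B=s\bm F$ and Eq.~\eqref{eq:sumrule} gives $c=s$.
The virial theorem gives $\Pi=s(P-\rho\kB T)$, so
\begin{equation}
\frac{\Pi'}{\rho}+c\,\kB T'=s\left(\fext-\kB T\frac{\rho'}{\rho}\right),
\end{equation}
and Eq.~\eqref{eq:closed} follows.
The values of $s$ quoted in the main text, and the form of $\bm B$ for a site--site potential, are obtained by expanding the potential to first order and applying Eq.~\eqref{eq:b}.
The identity $\sum_iw_i=1$ is again Eq.~\eqref{eq:sumrule}.

\section{Dipolar torque}\label{sec:dipole}
For the off-centre Stockmayer fluid, we exclude separations of the LJ sites below some distance greater than $2|\alpha|$.
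Such a core is needed in any case to stop the point dipoles from overlapping.

It is convenient to refer positions and torques to the LJ sites $\bm R_i=\bm r_i+\alpha\bm n_i$.
The angular momentum $\bm L-\alpha\bm n\times m\bm v$ about this site changes at a rate equal to the torque about it, minus $\alpha\dot{\bm n}\times m\bm v$.
The last term vanishes as $I\to\infty$, and so does the difference between the two angular momenta after division by $\sqrt I$.
Equation~\eqref{eq:main} therefore also holds with the LJ site as the reference point.
By Eq.~\eqref{eq:sumrule}, $c$ is then replaced by $c-\alpha$.
A molecule with centre of mass at $z$ has its LJ site at $z+\alpha\cos\theta$, so the alignments in the two conventions are related by
\begin{equation}
\label{eq:bin}
\ct=\ct_\text{LJ}+\frac{\alpha\rho'}{3\rho}.
\end{equation}

The LJ force exerts no torque about the LJ site, and the body force contributes $-\alpha\fext$ to $\overline G$.
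The remaining torque is $-\bm n_1\times\partial_{\bm n_1}\sum_jU_{1j}$ at fixed $\bm R_i$.
Here,
\begin{equation}
U_{12}=u_\text{dd}(\bm R+\alpha\bm n_1-\alpha\bm n_2),\qquad\bm R=\bm R_2-\bm R_1,
\end{equation}
and $u_\text{dd}(\bm r)=p^2[\bm n_1\cdot\bm n_2-3(\bm n_1\cdot\rh)(\bm n_2\cdot\rh)]/r^3$.

Averaged over $\bm n_2$, molecule~2 is a uniform spherical double layer of radius $|\alpha|$.
Such a layer has no field outside it, and the core keeps dipole~1 outside.
Hence
\begin{equation}
\label{eq:shell}
\langle U_{12}\rangle_{\bm n_2}=0
\end{equation}
for all allowed $\bm R$ and $\bm n_1$.
At order $p^2$, the torque is averaged with the LJ dynamics, in which $\bm n_2$ is isotropic and independent of all trajectories.
Both $c-\alpha$ and the dipolar part of $\overline G$ therefore vanish at this order.

At order $p^4$, the torque of molecule~2 on molecule~1 is multiplied by the first-order change in the frozen fluid's state.
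This change is a sum over pairs $(i,j)$ of terms linear in $U_{ij}$.
Unless the pair is $(1,2)$, it contains a molecule other than~1 whose orientation appears in only one factor, and the term vanishes by Eq.~\eqref{eq:shell}.
What remains is a single pair with an additional potential $U_{12}$ in an LJ fluid, to which Eq.~\eqref{eq:mid} applies.

Expanding the exponential in that equation shows that the mean torque derives from the effective potential $-\frac12\beta(Z)\langle U_{12}^2\rangle_{\bm n_2}$.
We can now repeat the step leading to Eq.~\eqref{eq:virial}, with $b$ evaluated at the midpoint temperature and hence inside the derivative.
The contribution to $\overline G$ is $-\Pi_\text{dip}'/\rho$, where
\begin{equation}
\label{eq:Pidip}
\Pi_\text{dip}=-\frac{\beta\rho^2}{4}\int g(R)\,\bigl\langle(\bm n_1\cdot\bm R)\,U_{12}^2\bigr\rangle_{\bm n_1,\bm n_2}\,\der^3R.
\end{equation}
Combining these terms with Eqs~\eqref{eq:main} and~\eqref{eq:bin} gives Eq.~\eqref{eq:stock}.

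To expand Eq.~\eqref{eq:Pidip} in $\alpha$, let $\mu=\bm n_1\cdot\bm R/R$.
We have $\langle u_\text{dd}^2\rangle_{\bm n_2}=p^4(1+3\mu^2)/3R^6$.
The displacement $-\alpha\bm n_2$ gives a first-order term that is odd in $\bm n_2$ and averages to zero.
The displacement $\alpha\bm n_1$ gives
\begin{equation}
\alpha\,\bm n_1\cdot\nabla\,\frac{p^4(1+3\mu^2)}{3R^6}=-\frac{8\alpha p^4\mu^3}{R^7},
\end{equation}
where we used $\bm n_1\cdot\nabla R=\mu$ and $\bm n_1\cdot\nabla\mu=(1-\mu^2)/R$.
Since $\langle\mu^4\rangle=1/5$, the leading term of Eq.~\eqref{eq:Pidip} is $\frac25\alpha\beta\rho^2p^4\int gR^{-6}\,\der^3R$.
Reversing $\alpha$ and both orientations leaves $U_{12}$ unchanged, so only odd powers of $\alpha$ occur.
This is Eq.~\eqref{eq:125}.

Finally, we need $\chi$ to order $p^2$.
A neighbour averaged with the weight $1+3\ct n_z$ has the external field of a point dipole $p\ct\zh$ at its LJ site.
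At this order, the neighbours are distributed with the spherical $g(R)$.
They therefore produce the uniform Lorentz field $-4\pi\mathcal P+4\pi\mathcal P/3$ inside the core.
Thus $\Lambda=-8\pi\rho p^2/3$ and $\chi=\beta(1-2y)/3+O(p^4)$, which gives Eq.~\eqref{eq:p2}.
This agrees with the expansion $\epsilon_\text{r}=1+3y+3y^2+\dots$ known for centred dipoles~\cite{Jepsen1966}.

\section{Dilute gas}\label{sec:gas}
Let $u_0\propto r^{-4}$, and let $b(r)$ be non-zero only at distances much larger than the collision diameter and much smaller than the mean free path.
At such distances, $g=1$.
For this potential, the product of the relative speed $V$ and the momentum-transfer cross-section $\sigma_\text{m}=\int(1-\cos\vartheta)\,\der\sigma$ is independent of $V$~\cite{Chapman1970}; here $\vartheta$ is the scattering angle.
The mean velocity of a tagged molecule consequently decays at the constant rate $\nu=\rho V\sigma_\text{m}/2$.

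Given a neighbour at $\bm r$, the velocities are Maxwellian, and molecule~1 acquires a mean velocity only by colliding with that neighbour.
The relative velocity points into an element $\der\sigma$ of the cross-section with probability $\der\sigma/4\pi r^2$.
The mean change in $\bm v$ in such a collision is $-\frac12V(1-\cos\vartheta)\rh$.
The mean impulse per unit mass is therefore $-V\sigma_\text{m}\rh/8\pi r^2$, and dividing by $\nu$ gives
\begin{equation}
\int_0^\infty\langle\bm v(t)\rangle_{\bm r}\,\der t=-\frac{\rh}{4\pi\rho r^2}.
\end{equation}
Equation~\eqref{eq:cweak} then becomes
\begin{equation}
c=-\frac{\beta\rho}{3}\int\frac{b(r)}{4\pi\rho r^2}\,\der^3r,
\end{equation}
which is Eq.~\eqref{eq:gas}.
Since $\Pi'/\rho=O(\rho)$, the alignment tends to $(\beta T'/9T)\int b\,\der r$ as $\rho\to0$.

\end{document}
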